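\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\nb}{\overline\nabla}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\mez}{\frac12}
\newcommand{\tdm}{\frac32}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
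\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\rT}{\mathrm T}
\newcommand{\rN}{\mathrm N}

\title{The vanishing surface tension limit of rough water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider irrotational water waves of infinite depth with a $d$-dimensional free surface, $d\ge1$. Without surface tension, energy methods solve the Cauchy problem as soon as the Sobolev embedding makes the velocity Lipschitz, that is, for a surface in $H^{s+\mez}$ and a velocity trace in $H^s$ with $s>1+\frac d2$. We prove that the vanishing surface tension limit holds in this whole range, in which the surface need not be better than $C^{\tdm+}$. Solutions with surface tension $\sigma$ exist on a time interval independent of $\sigma$ and converge to the gravity wave strongly in the highest norm. In the energy norm the rate is $\sigma^{\min\{1,s/2\}}$. This is the optimal rate $\sigma$ when $s\ge2$, and in particular whenever $d\ge2$.
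\end{abstract}

\maketitle

\section{Introduction}

Two forces act on the free surface of a perfect fluid: gravity and surface tension. The second one is negligible at large scales and is often dropped from the model. However small its coefficient $\sigma>0$ may be, it dominates at frequencies larger than $\sigma^{-1/2}$, where it raises the order of the dispersion from $\mez$ to $\tdm$. The limit $\sigma\to0$ is therefore singular, and its justification has two parts:
\begin{itemize}
\item[(i)] a lower bound for the lifespan that does not depend on $\sigma$;
\item[(ii)] a comparison of the two flows on their common time interval.
\end{itemize}
Both are known for sufficiently regular water waves \cite{AmMa1,AmMa2,SZ,MZ,Agr1,Agr2}. However, the gravity problem is well posed for much rougher data than these works allow. For the Muskat problem, which is parabolic, Flynn and Nguyen \cite{FN} closed the analogous gap and established the limit in every subcritical Sobolev space. In this paper we carry their strategy over to water waves, where there is no dissipation, and we reach the \emph{Lipschitz threshold} for the velocity in every dimension.

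\subsection{The water wave problem}
The fluid occupies $\Omega=\{(x,y)\in\R^d\times\R: y<\eta(t,x)\}$, and $\Sigma=\p\Omega$. We write $\na=\na_x$ and $\nb=\na_{x,y}$, and we denote by $\mathsf Ef$ the harmonic extension to $\Omega$ of a function $f$ on $\Sigma\simeq\R^d$. The velocity is $u=\nb\phi$ with $\phi=\mathsf E\psi$. Its trace $(V,B)=u|_\Sigma$ is given by
\[
B=\frac{G(\eta)\psi+\na\eta\cdot\na\psi}{1+|\na\eta|^2},\qquad V=\na\psi-B\na\eta,
\]
where $G(\eta)f=N\cdot\nb\mathsf Ef|_\Sigma$, $N=(-\na\eta,1)$, is the Dirichlet--Neumann operator. With gravity $g>0$ and surface tension $\sigma\in[0,1]$, the Zakharov--Craig--Sulem system reads
\begin{equation}\label{WW}
\begin{aligned}
\p_t\eta&=B-V\cdot\na\eta,\\
\p_t\psi&=-g\eta-\sigma H(\eta)-\tfrac12|V|^2+\tfrac12B^2-BV\cdot\na\eta,
\end{aligned}
\end{equation}
where $H(\eta)=-\dv(\langle\na\eta\rangle^{-1}\na\eta)$ and $\langle\cdot\rangle=(1+|\cdot|^2)^{1/2}$. We set
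\[
U=(\eta,\psi,V,B),\qquad \cH^s=H^{s+\mez}\times H^{s+\mez}\times H^s\times H^s .
\]

For $\sigma=0$, well-posedness for large Sobolev data is due to Wu \cite{Wu1,Wu2}; see also \cite{Lannes}. Alazard, Burq and Zuily \cite{ABZ14} proved it for $U\in\cH^s$, $s>1+\frac d2$. This is the range in which the Sobolev embedding gives a Lipschitz velocity, and it is sharp in the presence of vorticity \cite{IPTT}. For fixed $\sigma>0$, the same range of velocities is covered in \cite{ABZ11}, with $\eta\in H^{s+\tdm}$, but the lifespan obtained there depends on $\sigma$. For each problem separately, dispersive estimates lower the threshold further; see for instance \cite{ABZ18,Ai,dPN}.

The limit $\sigma\to0$ for large smooth data was justified by Ambrose and Masmoudi \cite{AmMa1,AmMa2} for $d=1,2$, and by Ming and Zhang \cite{MZ} in finite depth. Shatah and Zeng \cite{SZ} allow vorticity and take $u\in H^{3k/2}(\Omega)$, with $k$ an integer and $3k>d+3$. For $d=1,2$ this corresponds to $s=\frac52$. For $d=1$, Agrawal \cite{Agr1,Agr2} obtained a uniform lifespan and convergence with weighted energies that admit angled crests in the limit. On nonsingular surfaces these energies control at least two derivatives of the velocity trace, which corresponds to $s\ge2$. For a recent result on a porous medium flow, also for regular data, see \cite{WY}.

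\subsection{Main result}
The quantity that we propagate is
\[
\cN_\sigma(U)=\|U\|_{\cH^s}+\sqrt\sigma\,\|\eta\|_{H^{s+\tdm}} .
\]
Two states are compared by means of
\[
\mathsf d(U_1,U_2)=\|\eta_1-\eta_2\|_{L^2(\R^d)}+\|u_1-u_2\|_{L^2(\Omega_1\cap\Omega_2)}
\]
and
\[
\delta(U_1,U_2)=\|(\eta_1-\eta_2,\psi_1-\psi_2)\|_{L^2}^{1/2}\,\|(\eta_1-\eta_2,\psi_1-\psi_2)\|_{H^1}^{1/2}.
\]
Finally, $S_\eps=S(\eps D)$, where $S\in C_c^\infty(\R^d;[0,1])$ is even and equals $1$ near the origin.

\begin{theo}\label{theo:main}
Let $d\ge1$, $g>0$, $s>1+\frac d2$ and $K>0$, and set $\vartheta=\min\{1,\frac s2\}$. There exist $T_*>0$ and $C_*>0$, depending only on $(K,s,d,g)$, with the following properties.

(i) For every $\sigma\in(0,1]$ and every datum with $\cN_\sigma(U(0))\le K$, the system \eqref{WW} has a unique solution $(\eta,\psi)\in C([0,T_*];H^{s+\tdm}\times H^{s+1})$, and
\[
\sup_{t\in[0,T_*]}\cN_\sigma(U(t))\le C_* .
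\]

(ii) Let $\sigma_n\to0$, and let $U_n$ be solutions as in (i) with surface tension $\sigma_n$. Assume that $U_n(0)\to U_0$ in $\cH^s$ and $\sqrt{\sigma_n}\,\eta_n(0)\to0$ in $H^{s+\tdm}$. Then the solution $U$ of \eqref{WW} with $\sigma=0$ and datum $U_0$ exists on $[0,T_*]$, and
\begin{gather}
\sup_{t\in[0,T_*]}\Big(\|U_n(t)-U(t)\|_{\cH^s}+\sqrt{\sigma_n}\|\eta_n(t)\|_{H^{s+\tdm}}\Big)\longrightarrow0,\label{conv:top}\\
\sup_{t\in[0,T_*]}\mathsf d(U_n(t),U(t))\le C_*\big(\sigma_n^\vartheta+\delta(U_n(0),U_0)\big).\label{conv:rate}
\end{gather}

(iii) Let $(\eta_0,\psi_0)$ be any datum with $U_0\in\cH^s$, and let $\sigma_n\to0$. Then the data $S_{\sqrt{\sigma_n}}(\eta_0,\psi_0)$ satisfy the hypotheses of (ii), with $K$ depending only on $\|U_0\|_{\cH^s}$, $s$ and $d$. Moreover $\delta(U_n(0),U_0)\le C\sigma_n^{s/2}\|U_0\|_{\cH^s}$.
\end{theo}

Thus every deep water gravity wave in the class of \cite{ABZ14} is a strong limit of gravity-capillary waves. Its surface may be no better than $C^{\tdm+\eps}$, so its curvature may be unbounded. To our knowledge, the limit was not known in this range in any dimension. The theorem lowers the Sobolev threshold by half a derivative with respect to \cite{Agr1,Agr2} when $d=1$, and with respect to \cite{SZ} when $d=2$.

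The plan of the proof is that of \cite{FN}. Gravity and capillarity are kept in a single paradifferential equation. The extra derivative supplied by surface tension is measured with the weight $\sqrt\sigma$, and constants may depend nonlinearly only on the norms of the gravity problem. When two solutions are compared, surface tension is treated as a source term.

In \cite{FN}, dissipation absorbs any remainder of slightly lower order. Here the capillary remainders must gain $\tdm$ derivatives. The calculus of \cite{ABZ11} achieves this gain, with constants that depend on $\|\eta\|_{C^{5/2}}$, a quantity of size $\sigma^{-1/2}$. We can afford exactly one power of it. The main work is to show that one power suffices, both in the Dirichlet--Neumann operator and in the symmetrization. The terms that are quadratic in the curvature are handled by the inequality
\[
\|\na^2\eta\|_{L^\infty}^2\le C\|\na\eta\|_{C^{1/2}}\|\na\eta\|_{C^{3/2}},
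\]
whose first factor is controlled precisely when $s>1+\frac d2$. A second difficulty is that we have no $L^\infty$ bound for the material derivative of the Taylor coefficient when $\sigma>0$. We smooth this coefficient at the scale $\sqrt\sigma$ and let the capillary energy absorb the error.

We borrow several other ideas. The factorization of the Laplacian follows \cite{AM,ABZ14}, and the use of multipliers that Poisson-commute with the capillary symbol follows \cite{ABZ11}. The splitting of the pressure is that of \cite{SZ}. Comparing two solutions on the intersection of their domains, with a potential energy built from the pressure, is the idea of \cite{IPTT}. Frequency weights were used to obtain strong convergence in \cite{KT}.

\begin{rema}
The linearization at rest has the dispersion relation $\omega^2=g|\xi|+\sigma|\xi|^3$. For $\psi_0=0$ it gives $\widehat B(t)=-\omega\sin(t\omega)\widehat{\eta_0}$. Hence the bound on $\sqrt\sigma\|\eta_0\|_{H^{s+\tdm}}$ is needed even to keep the linearized velocity bounded in $H^s$. This is why rough data are smoothed in (iii). The same formula shows that the rate $\sigma$ cannot be improved. We do not claim that the rate $\sigma^{s/2}$, which occurs only for $d=1$ and $s<2$, is optimal.
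\end{rema}

\begin{rema}
By \eqref{conv:top}, the hypotheses of (ii) hold again at time $T_*$. Iterating, we obtain \eqref{conv:top} on every compact interval on which the gravity wave exists in $C_t\cH^s$.
\end{rema}

\begin{rema}
We do not treat vorticity, a bottom, the angled crests of \cite{Agr2}, or the range below the Lipschitz threshold.
\end{rema}

Section \ref{sec:prelim} contains the calculus, the elliptic estimates and the bounds for the pressure. The uniform estimates are proved in Section \ref{sec:apriori}, and the comparison of two solutions in Section \ref{sec:contraction}. Theorem \ref{theo:main} is proved in Section \ref{sec:proof}. The paradifferential rules that we use are stated in Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $s>1+\frac d2$ is fixed, $h=\sqrt\sigma$ and $\zeta=\na\eta$. In particular $s>\tdm$, $H^{s-1}\subset L^\infty$, $H^{s-\mez}\subset C^{1/2}$ and $H^{s+\mez}\subset C^{3/2}$. A state or a solution is called \emph{smooth} if $\eta,\psi\in H^\infty$, continuously in time.

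\subsection{Known results}
\begin{theo}\label{theo:known}
(a) \cite{ABZ11,dPN} Let $\sigma>0$. Solutions of \eqref{WW} in $C([0,T];H^{s+\tdm}\times H^{s+1})$ are unique. A smooth datum gives a smooth local solution, which can be continued as long as it remains bounded in $H^{s+\tdm}\times H^{s+1}$.

(b) \cite{ABZ14} Let $\sigma=0$. A datum with $U_0\in\cH^s$ gives a unique local solution with $U\in C_t\cH^s$. (The Taylor sign condition always holds in infinite depth.)

(c) \cite{ABZ14,NP} The map $(\eta,\psi)\mapsto G(\eta)\psi$, and hence $(\eta,\psi)\mapsto(V,B)$, is Lipschitz on bounded sets from $H^s\times H^s$ to $H^{s-1}$.
\end{theo}

\subsection{Function spaces and notation}
Let $(\Delta_j)_{j\ge0}$ be an inhomogeneous Littlewood--Paley decomposition. A \emph{weight} is a sequence with $m_0=1$ and $m_j\le m_{j+1}\le2m_j$. We fix a weight and set
\[
\|f\|_\mu^2=\sum_{j\ge0}4^{j\mu}m_j^2\|\Delta_jf\|_{L^2}^2 .
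\]
For $m_j\equiv1$ this is the norm of $H^\mu$. Other weights serve only to obtain continuity and convergence in the highest norm. \emph{No constant below depends on the weight or on $\sigma$.} Since $m_j\le2^j$, we have for $0\le\mu'<\mu$ and $L\ge1$
\begin{equation}\label{interp}
\|f\|_{\mu'}\le CL^{\mu'-\mu}\|f\|_\mu+CL^{\mu'+1}\|f\|_{L^2}.
\end{equation}
The weighted versions of $\|U\|_{\cH^s}$ and $\cN_\sigma(U)$ are
\[
\cM_0=\|(\eta,\psi)\|_{s+\mez}+\|(V,B)\|_s,\qquad \cM=\cM_0+h\|\eta\|_{s+\tdm}.
\]
For a function $F$ on $\Omega$ we put $\widetilde F(x,z)=F(x,z+\eta(x))$, $z<0$, and
\[
\|F\|_{L^2_\mu}^2=\int_{-\infty}^0\|\widetilde F(\cdot,z)\|_\mu^2\,dz,\qquad
\|F\|_{X_\mu}=\sup_{z\le0}\|\widetilde F(\cdot,z)\|_\mu+\|F\|_{L^2_{\mu+1/2}} .
\]
The same notation is used for functions of $(x,z)$. Note that $X_{s-1}\subset L^2(\Omega)\cap L^\infty(\Omega)$.

The letter $\cF$ denotes nondecreasing functions depending only on $(s,d,g)$. We write $A\les A'$ for $A\le\cF(\cdot)A'$, where the argument of $\cF$ is specified in each subsection or statement. A function is $O_\mu(A)$ if its $\|\cdot\|_\mu$ norm is $\les A$. As in \cite{FN}, an operator is $O_{Op^k}(A)$ if its norm from $H^\mu$ to $H^{\mu-k}$ is $\les A$ for each $\mu\in\R$. It then obeys the same bounds in the weighted norms (Lemma \ref{lemm:weight}). Finally, $\RE A=\mez(A+A^*)$ for an operator $A$.

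\subsection{A two-term symbolic calculus}
In this subsection $\eta\in H^\infty$, the implicit constants depend only on $\|\zeta\|_{C^{1/2}}$, and
\[
\Lambda=1+\|\zeta\|_{C^{3/2}},\qquad\text{so that}\qquad \|\na\zeta\|_{L^\infty}^2\les\Lambda .
\]
A \emph{two-term symbol} of order $k$ is a pair $\mathbf b=(b,b')$ of the form
\[
b=b(\zeta(x),\xi),\qquad b'=\sum_{i,l}b_{il}(\zeta(x),\xi)\,\p_i\zeta_l(x).
\]
Here $b$ and $b_{il}$ are smooth and, together with their derivatives in $\zeta$, are symbols in $\xi$ of orders $k$ and $k-1$, locally uniformly in $\zeta$. We define
\[
\mathbf b\sharp\mathbf c=(bc,\ b'c+bc'-i\p_\xi b\cdot\p_xc),\qquad
\mathbf b^*=(\overline b,\ \overline{b'}-i\p_\xi\cdot\p_x\overline b).
\]
The product is associative, and $*$ is an involution that reverses products. We quantize by
\begin{equation}\label{def:Op}
\mathrm{Op}(\mathbf b)=T_b+\sum_{i,l}T_{b_{il}}[\p_i,T_{\zeta_l}] .
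\end{equation}
Unlike $T_{b+b'}$, this is built from operators whose symbols contain no derivative of $\zeta$. We write $A\sim\mathbf b$ if
\[
A=O_{Op^k}(1)\quad\text{and}\quad A-\mathrm{Op}(\mathbf b)=O_{Op^{k-3/2}}(\Lambda).
\]

\begin{lemm}\label{lemm:calc}
We have $\mathrm{Op}(\mathbf b)=T_b+O_{Op^{k-1/2}}(1)$. If $A\sim\mathbf b$ and $C\sim\mathbf c$, then $AC\sim\mathbf b\sharp\mathbf c$ and $A^*\sim\mathbf b^*$.
\end{lemm}
\begin{proof}
The chain rule gives $M^k_{1/2}(b)\les1$ and $M^k_{3/2}(b)+M^{k-1}_{1/2}(b')\les\Lambda$. Let $B'$ be the sum in \eqref{def:Op}. Since $[\p_i,T_{\zeta_l}]=T_{\p_i\zeta_l}$, Theorem \ref{theo:sc} with $\rho=\mez$ yields
\[
B'=O_{Op^{k-1/2}}(1),\qquad B'=O_{Op^{k-1}}(\Lambda^{1/2}),\qquad B'-T_{b'}=O_{Op^{k-3/2}}(\Lambda).
\]
The first bound is the first assertion. It also reduces the other two to the case $A=T_b+B'$, $C=T_c+C'$. Let $k'$ be the order of $\mathbf c$. We apply Theorem \ref{theo:sc} with $\rho=\tdm$ to $T_bT_c$, and with $\rho=\mez$ to $T_bT_{c'}$ and $T_{b'}T_c$. Each remainder is $O_{Op^{k+k'-3/2}}(\Lambda)$. Moreover $B'C'=O_{Op^{k+k'-2}}(\Lambda)$ by the second bound. The third bound, applied to $\mathbf b$, $\mathbf c$ and $\mathbf b\sharp\mathbf c$, now gives the product rule. For the adjoint we use $\rho=\tdm$ for $T_b^*$ and $\rho=\mez$ for $T_{b'}^*$.
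\end{proof}

We call $\mathbf b$ \emph{symmetric} if $\mathbf b^*=\mathbf b$. When $b$ is real,
\[
\mathbf b-\mathbf b^*=(0,2i\,\mathfrak d(\mathbf b)),\qquad \mathfrak d(\mathbf b)=\IM b'+\tfrac12\p_x\cdot\p_\xi b .
\]
When $b$ and $c$ are real, the definition of $\sharp$ gives
\begin{equation}\label{defect}
\mathfrak d(\mathbf b\sharp\mathbf c)=c\,\mathfrak d(\mathbf b)+b\,\mathfrak d(\mathbf c)-\tfrac12\{b,c\},\qquad \{b,c\}=\p_\xi b\cdot\p_xc-\p_xb\cdot\p_\xi c .
\end{equation}
The coefficients and symbols attached to the surface are
\begin{gather*}
\alpha=\langle\zeta\rangle^{-2},\qquad\beta=\alpha\zeta,\qquad\Theta=I-\alpha\,\zeta\otimes\zeta,\\
\gamma=(\xi\cdot\Theta\xi)^{1/2},\qquad\lambda=\langle\zeta\rangle\gamma,\qquad\ell=\langle\zeta\rangle^{-1}\gamma^2 .
\end{gather*}
Thus $\lambda\ell=\gamma^3$ and $\langle\zeta\rangle^{-1}|\xi|\le\gamma\le|\xi|$. The paralinearized curvature operator is
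\[
\cL=-\dv T_{\langle\zeta\rangle^{-1}\Theta}\na .
\]
By Lemma \ref{lemm:calc}, $\cL\sim\boldsymbol\ell$ for a symmetric symbol $\boldsymbol\ell$ with first component $\ell$.

\begin{lemm}\label{lemm:G}
There is a symmetric symbol $\boldsymbol\lambda=(\lambda,\lambda')$ of order $1$ such that, with $\cG=\mathrm{Op}(\boldsymbol\lambda)$, the operator
\[
\cR=-\dv T_\Theta\na+\dv T_\beta\,\cG-\cG\,T_\beta\cdot\na-\cG T_\alpha\cG
\]
is both $O_{Op^{3/2}}(1)$ and $O_{Op^{1/2}}(\Lambda)$.
\end{lemm}
\begin{proof}
The principal symbol of $\cR$ is $\gamma^2-\alpha\lambda^2=0$. So the first bound holds for any $\lambda'$, by the first assertion of Lemma \ref{lemm:calc} and Theorem \ref{theo:sc} with $\rho=\mez$. Take at first $\lambda'=-\frac i2\p_x\cdot\p_\xi\lambda$, which makes $\boldsymbol\lambda$ symmetric. The involution fixes the symbols of the first and last terms of $\cR$ and exchanges the two middle ones. Hence $\cR\sim(0,r')$ with $r'$ real. Now add the real function $r'/(2\alpha\lambda)$ to $\lambda'$. This keeps $\boldsymbol\lambda$ symmetric and subtracts $(0,r')$ from the symbol of $\cR$.
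\end{proof}

Choose $\chi\in C_c^\infty((\mez,2);\R)$ with $\sum_{j\ge0}\chi^2(2^{-j}r)=1$ for $r\ge1$, and set
\[
\chi_j=\chi(2^{-j}\gamma),\qquad q_j=\langle\zeta\rangle^{-1}\chi_j^2,\qquad\cQ_j=\RE T_{q_j}.
\]
The symbols $q_j$ are of order $0$ uniformly in $j$, and they are supported where $|\xi|\simeq2^j$.

\begin{lemm}\label{lemm:sym}
Uniformly in $j$, we have $\cQ_j\cG\cL-(\cQ_j\cG\cL)^*=O_{Op^{3/2}}(\Lambda)$.
\end{lemm}
\begin{proof}
We have $\cQ_j\sim\mathbf q_j$ for a symmetric symbol with first component $q_j$. By \eqref{defect},
\[
-2\,\mathfrak d(\mathbf q_j\sharp\boldsymbol\lambda\sharp\boldsymbol\ell)=q_j\{\lambda,\ell\}+\{q_j,\lambda\ell\}=\lambda^{-1}\{\lambda q_j,\lambda\ell\}.
\]
This vanishes, since $\lambda q_j=\gamma\chi_j^2$ and $\lambda\ell=\gamma^3$ are both functions of $\gamma$. We conclude by Lemma \ref{lemm:calc}.
\end{proof}

\subsection{Paralinearization}
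In this subsection $\eta\in H^\infty$, and the implicit constants depend only on $\|\eta\|_{s+\mez}$. We consider a function $\varphi$ with $\nb\varphi\in H^\infty(\Omega)$, and we write $F=\Delta_{x,y}\varphi$ and $f=\varphi|_\Sigma$.

\begin{prop}\label{prop:ell}
For $0\le\nu\le s-1$,
\begin{align}
\|\nb\varphi\|_{X_\nu}&\les\|\na f\|_\nu+\|F\|_{L^2_{\nu-1/2}}+\|\nb\varphi\|_{L^2(\Omega)},\label{E1}\\
\|N\cdot\nb\varphi|_\Sigma-\cG f\|_\nu&\les\|\nb\varphi\|_{L^2_\nu}+\|F\|_{L^2_{\nu-1/2}}.\label{E2}
\end{align}
Moreover, for $f\in H^\infty$,
\begin{equation}\label{E3}
\|G(\eta)f-\cG f\|_s\les\big(1+\|\eta\|_{s+\tdm}\big)\|f\|_{s-\mez}.
\end{equation}
\end{prop}
\begin{proof}
\textbf{Step 1.} Let $A_\pm=\alpha\lambda\pm i\beta\cdot\xi$. If $\p_zw+T_{A_\pm}w=k$ on an interval with left endpoint $z_0$, then on that interval
\begin{equation}\label{parab}
\|w\|_{X_\nu}\les\|w(z_0)\|_\nu+\|k\|_{L^2_{\nu-1/2}}+\|w\|_{L^2_\nu},\qquad\nu\in\R .
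\end{equation}
Indeed, Theorem \ref{theo:sc} gives $\RE T_{A_\pm}=T_{\sqrt{\alpha\lambda}}^*T_{\sqrt{\alpha\lambda}}+O_{Op^{1/2}}(1)$. Hence
\[
\RE(T_{A_\pm}\Delta_jw,\Delta_jw)_{L^2}\ge(c2^j-C2^{j/2})\|\Delta_jw\|_{L^2}^2 .
\]
Also, $[\Delta_j,T_{A_\pm}]=O_{Op^{1/2}}(1)$ acts only on frequencies $\simeq2^j$. Summing the $L^2$ energy inequalities for $\Delta_jw$ with the factors $4^{j\nu}m_j^2$ gives \eqref{parab}.

\textbf{Step 2.} Let $J=N\cdot\widetilde{\nb\varphi}$ and $Y=(\na\widetilde\varphi,J)$. By \eqref{product}, the norms of $Y$ and $\nb\varphi$ in $L^2_\nu$, and in $X_\nu$, are equivalent for $0\le\nu\le s-1$. The chain rule gives
\begin{equation}\label{firstorder}
\p_z\widetilde\varphi=\alpha J+\beta\cdot\na\widetilde\varphi,\qquad
\p_zJ=\widetilde F-\dv(\Theta\na\widetilde\varphi-\beta J).
\end{equation}
Set $w=J-\cG\widetilde\varphi$ and
\[
r_1=(\alpha-T_\alpha)J+(\beta-T_\beta)\cdot\na\widetilde\varphi,\qquad
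r_2=(\Theta-T_\Theta)\na\widetilde\varphi-(\beta-T_\beta)J .
\]
Then \eqref{firstorder} becomes
\begin{align}
\p_zw+(\cG T_\alpha-\dv T_\beta)w&=\widetilde F+\cR\widetilde\varphi-\cG r_1-\dv r_2,\label{eq:w}\\
\p_z\widetilde\varphi-(T_\alpha\cG+T_\beta\cdot\na)\widetilde\varphi&=T_\alpha w+r_1.\label{eq:phi}
\end{align}
The operators in parentheses are $T_{A_-}+O_{Op^{1/2}}(1)$ and $T_{A_+}+O_{Op^{1/2}}(1)$ respectively. All the operators applied to $\widetilde\varphi$ vanish on low frequencies, so only $\na\widetilde\varphi$ enters the estimates.

By \eqref{P1}, \eqref{P3} and Lemma \ref{lemm:G}, for each $z$,
\[
\|(r_1,r_2)\|_{\nu+\mez}+\|\cR\widetilde\varphi\|_{\nu-\mez}\les\|Y\|_\nu,\qquad0\le\nu\le s-1 .
\]
Since $w\to0$ as $z\to-\infty$, \eqref{parab} and \eqref{eq:w} give
\[
\|w\|_{X_\nu}\les\|Y\|_{L^2_\nu}+\|F\|_{L^2_{\nu-1/2}} .
\]
At $z=0$ this is \eqref{E2}. Next we apply $\na$ to \eqref{eq:phi} and use \eqref{parab} in the variable $-z$, starting from $z=0$. Since $J=w+\cG\widetilde\varphi$, we get
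\[
\|Y\|_{X_\nu}\les\|\na f\|_\nu+\|F\|_{L^2_{\nu-1/2}}+\|Y\|_{L^2_\nu}.
\]
Applying \eqref{interp} to the last term proves \eqref{E1}.

\textbf{Step 3.} Let $\varphi=\mathsf Ef$. By \eqref{E1} with $\nu=s-\tdm$, we have $\|Y\|_{L^2_{s-1}}\les\|f\|_{s-\mez}$. We now use \eqref{P1} with $\mu=\mu_1=s+\mez$ and $\mu_2=s-1$, together with \eqref{P3} and the second bound of Lemma \ref{lemm:G}:
\[
\|(r_1,r_2)\|_{s+\mez}+\|\cR\widetilde\varphi\|_{s-\mez}\les\big(1+\|\eta\|_{s+\tdm}\big)\|Y\|_{s-1}.
\]
We apply \eqref{parab} with $\nu=s$ to \eqref{eq:w}, and absorb $\|w\|_{L^2_s}$ by \eqref{interp}. Evaluating at $z=0$ gives \eqref{E3}.
\end{proof}

Write $v=\nb\varphi=(v',v_y)$. Since $v$ is a gradient with divergence $F$,
\[
\p_z\widetilde v_y=\alpha(\widetilde F-\dv\widetilde v'+\zeta\cdot\na\widetilde v_y),\qquad\p_z\widetilde v'=\na\widetilde v_y-\zeta\p_z\widetilde v_y .
\]
Therefore
\begin{equation}\label{hessian}
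\|\nb v\|_{L^2_\nu}\les\|v\|_{L^2_{\nu+1}}+\|F\|_{L^2_\nu},\qquad-\tfrac12\le\nu\le s-1 .
\end{equation}
We define the paradifferential tangential and normal traces of $v$ by
\[
v_\rT=v'|_\Sigma+T_\zeta(v_y|_\Sigma),\qquad v_\rN=v_y|_\Sigma-T_\zeta\cdot(v'|_\Sigma).
\]

\begin{lemm}\label{lemm:trace}
Let $\mu\in\{s-1,s-\mez\}$ and $I_\mu=\|v\|_{X_\mu}+\|F\|_{L^2_{s-1}}+\|\nb F\|_{L^2_{s-3/2}}$. Then
\begin{gather}
\|\na v_\rN-T_\lambda v_\rT\|_{\mu-\mez}\les I_\mu,\label{T1}\\
\|v\|_{X_{\mu+1/2}}\les\min\big\{\|v_\rT\|_{\mu+\mez},\|v_\rN\|_{\mu+\mez}\big\}+I_\mu.\label{T2}
\end{gather}
\end{lemm}
\begin{proof}
The Hessian of $\varphi$ is symmetric. Evaluating it on $N$ and on the tangent vector $(e_i,\zeta_i)$ gives the following identity between traces:
\[
\p_iv_y-\zeta\cdot\p_iv'=N\cdot\nb v_i+\zeta_i\,N\cdot\nb v_y .
\]
We have $\Delta_{x,y}v=\nb F$. By \eqref{hessian}, \eqref{E2} with $\nu=\mu-\mez$, and Lemma \ref{lemm:calc}, it follows that $N\cdot\nb v=T_\lambda v+O_{\mu-1/2}(I_\mu)$ on $\Sigma$. By \eqref{P1}, replacing the multiplications by $\zeta$ with $T_\zeta$ costs $O_{\mu-1/2}(I_\mu)$. So does commuting $T_\zeta$ with $\p_i$ and $T_\lambda$. This proves \eqref{T1}.

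Since $\na$ and $T_\lambda$ are elliptic, \eqref{T1} shows that each of $\|v_\rT\|_{\mu+\mez}$ and $\|v_\rN\|_{\mu+\mez}$ is controlled by the other one and $I_\mu$. Moreover, on $\Sigma$,
\[
v_y=T_\alpha(v_\rN+T_\zeta\cdot v_\rT)+O_{\mu+1/2}(I_\mu),\qquad v'=v_\rT-T_\zeta v_y .
\]
Thus $\|v|_\Sigma\|_{\mu+\mez}$ is bounded by the right side of \eqref{T2}. We conclude by \eqref{E1} with $\nu=\mu-\mez$, applied to the components of $v$.
\end{proof}

\subsection{The pressure}
Consider a smooth solution of \eqref{WW} with $\sigma\in(0,1]$. We split the pressure as $P+\sigma p_c$, where
\[
P=p-gy,\qquad p=\mathsf E\big(g\eta+\tfrac12|V|^2+\tfrac12B^2\big)-\tfrac12|u|^2,\qquad p_c=\mathsf EH(\eta).
\]
Let $D_t=\p_t+u\cdot\nb$. On traces, $D_t$ acts as $\p_t+V\cdot\na$. The second equation of \eqref{WW} says that $\p_t\phi+\mez|u|^2+p+\sigma p_c$ vanishes on $\Sigma$. This function is harmonic, so
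\begin{equation}\label{Euler}
D_tu=-\nb p-\sigma\nb p_c\quad\text{in }\Omega,\qquad P=0\quad\text{on }\Sigma .
\end{equation}
We call $a=-\p_yP|_\Sigma$ the Taylor coefficient. It does not include the capillary pressure.

\begin{prop}\label{prop:pressure}
(a) With constants depending only on $\cM_0$,
\begin{gather}
\|u\|_{X_{s-1}}+\|\nb u\|_{X_{s-1}}+\|\nb p\|_{X_{s-1/2}}+\|a\|_{C^{1/2}}\les1,\label{bound:u}\\
\eta-y\les P\les\eta-y\quad\text{in }\Omega,\qquad1\les a,\label{Taylor}\\
(\nb p)_\rN=T_{\lambda a}\eta+O_s(1).\label{para:p}
\end{gather}
(b) With constants depending only on $\cM$,
\begin{equation}\label{para:pc}
\sigma(\nb p_c)_\rN=\sigma\cG\cL\eta+O_s(1).
\end{equation}
Furthermore $D_tP=Q+\sigma Q_c$, where $Q$ and $Q_c$ vanish on $\Sigma$ and
\begin{equation}\label{bound:Q}
\|\nb Q\|_{X_{s-1}}\les1,\qquad\|\nb(p_c,Q_c)\|_{X_{s-3/2}}\les h^{-1},\qquad\sigma\|\nb(p_c,Q_c)\|_{L^2(\Omega)}\les\sigma^\vartheta .
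\end{equation}
\end{prop}
\begin{proof}
(a) The bounds for $u$ and $\mathsf A:=\nb u$ follow from \eqref{E1}, applied to $\phi$ and to the components of $u$. By \eqref{hessian}, $\|\nb\mathsf A\|_{L^2_{s-3/2}}\les1$. Hence $F=\Delta_{x,y}p=-|\mathsf A|^2$ satisfies $\|F\|_{L^2_{s-1}}+\|\nb F\|_{L^2_{s-3/2}}\les1$. The definition of $p$ gives $\|\nb p\|_{L^2(\Omega)}\les1$, so $v=\nb p$ is bounded in $X_{s-1}$ by \eqref{E1}.

Since $P$ vanishes on $\Sigma$, we have $v|_\Sigma=(a\zeta,g-a)$. Thus
\[
v_\rT=g\zeta+(\zeta-T_\zeta)(a-g)=O_{s-1/2}(1).
\]
Now \eqref{T2} with $\mu=s-1$ completes the proof of \eqref{bound:u}. With $a\in C^{1/2}$ at hand, \eqref{P2} gives $v_\rT=T_a\na\eta+O_s(1)$. By \eqref{T1} with $\mu=s-\mez$,
\[
\na v_\rN=T_\lambda T_a\na\eta+O_{s-1}(1)=\na T_{\lambda a}\eta+O_{s-1}(1),
\]
which implies \eqref{para:p}.

The upper bound in \eqref{Taylor} holds because $\nb P$ is bounded. Since $|u|^2$ is bounded and subharmonic, $P\ge g(\mathsf E\eta-y)$. The function $\mathsf E\eta-y$ is harmonic, vanishes on $\Sigma$, and is at least $-y-\|\eta\|_{L^\infty}$. In particular it is positive. Harnack's inequality and the Hopf lemma in $C^{1,1/2}$ domains \cite{Wid} give $\mathsf E\eta-y\ge c(\eta-y)$, with $c>0$ depending only on $d$ and $\|\eta\|_{C^{3/2}}$. This proves \eqref{Taylor}.

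(b) By \eqref{P3}, $\|H(\eta)\|_{s-\mez}\les h^{-1}$. Interpolation also gives
\[
\sigma\|H(\eta)\|_{H^{1/2}}\les\sigma\|\eta\|_{H^{5/2}}\les\sigma h^{-\max\{2-s,0\}}=\sigma^\vartheta .
\]
The bounds for $p_c$ in \eqref{bound:Q} follow from \eqref{E1} and the variational estimate. Next,
\[
(\nb p_c)_\rN-\cG\cL\eta=(G(\eta)-\cG)H(\eta)+\cG\big(H(\eta)-\cL\eta\big)+(\zeta-T_\zeta)\cdot(\na p_c)|_\Sigma .
\]
Each of the three terms is $O_s(h^{-2})$. For the first one this is \eqref{E3}. For the second we use \eqref{P4} with $\mu=s+\mez$, noting that the derivative of $\zeta\mapsto\langle\zeta\rangle^{-1}\zeta$ is $\langle\zeta\rangle^{-1}\Theta$. For the third we use \eqref{P1} with $\mu_1=s+\mez$ and $\mu_2=s-\tdm$. This proves \eqref{para:pc}.

Finally, $D_tP=D_tp-g\p_y\phi$ vanishes on $\Sigma$ and has gradient in $H^\infty(\Omega)$. From $\Delta_{x,y}u=0$, $\Delta_{x,y}P=-\tr\mathsf A^2$ and $D_t\mathsf A=-\mathsf A^2-\nb^2(p+\sigma p_c)$ we obtain
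\[
\Delta_{x,y}D_tP=\big(4\mathsf A:\nb^2p+2\tr\mathsf A^3\big)+\sigma\big(2\mathsf A:\nb^2p_c\big).
\]
The two expressions in parentheses are the divergences of
\[
4\mathsf A\nb p+2\mathsf A^2u-|\mathsf A|^2u\qquad\text{and}\qquad2\mathsf A\nb p_c .
\]
Let $Q$ and $Q_c$ be the variational solutions of the Poisson equations with these sources and zero boundary values. Then $\|\nb Q\|_{L^2}\les1$ and $\|\nb Q_c\|_{L^2}\les\|\nb p_c\|_{L^2}$. By \eqref{hessian} and \eqref{product}, the first source is $\les1$ in $L^2_{s-3/2}$ and the second is $\les h^{-1}$ in $L^2_{s-2}$. Here we have used $s-2>-(s-1)$. We conclude by \eqref{E1} with $\nu=s-1$ and $\nu=s-\tdm$.
\end{proof}

\section{Uniform \emph{a priori} estimates}\label{sec:apriori}

\begin{prop}\label{prop:apriori}
For every $K_0>0$ there exist $T_0\in(0,1]$ and $C_0>0$, depending only on $(K_0,s,d,g)$, such that the following holds for every $\sigma\in(0,1]$ and every weight. If a smooth solution of \eqref{WW} on $[0,T]$, $T\le T_0$, satisfies $\cM(0)\le K_0$, then $\cM(t)\le C_0$ on $[0,T]$.
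\end{prop}
\begin{proof}
Unless stated otherwise, implicit constants depend on $\cM(t)$.

\textbf{Step 1. Reduction.} Set
\[
\cD=\p_t+T_V\cdot\na,\qquad W=u_\rN=B-T_\zeta\cdot V,\qquad a_h=e^{h^2\Delta}a .
\]
We claim that
\begin{equation}\label{system}
\cD\eta=W+f_1,\qquad\cD W+(T_{\lambda a_h}+\sigma\cG\cL)\eta=f_2,
\end{equation}
where
\begin{equation}\label{sources}
\|f_1\|_{s+\mez}+h\|f_1\|_{s+\tdm}+\|f_2\|_s\les1 .
\end{equation}
The first equation holds with $f_1=-\sum_iR(V_i,\zeta_i)$, and \eqref{P2} with $\rho=1$ gives its bounds.

Differentiating $D_t\eta=B$ gives $D_t\zeta_i=\p_iB-\p_iV\cdot\zeta$, which is bounded in $L^\infty$. Hence $[\cD,T_\zeta]=O_{Op^0}(1)$ by Lemma \ref{lemm:comm}. By \eqref{P1}, $(D_t-\cD)(V,B)=O_s(1)$. Taking the trace of \eqref{Euler}, and using \eqref{para:p} and \eqref{para:pc}, we get
\[
\cD W=-(\nb p)_\rN-\sigma(\nb p_c)_\rN+O_s(1)=-T_{\lambda a}\eta-\sigma\cG\cL\eta+O_s(1).
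\]
Since $\|a-a_h\|_{L^\infty}\les h^{1/2}$, we also have
\[
\|T_{\lambda(a-a_h)}\eta\|_s\les h^{1/2}\|\eta\|_{s+1}\le\big(\|\eta\|_{s+\mez}\,h\|\eta\|_{s+\tdm}\big)^{1/2}\les1 .
\]
This proves the claim.

\textbf{Step 2. Commutators.} The heat kernel is positive, so $a_h\ge\inf a$ and $\|a_h\|_{C^{1/2}}\le\|a\|_{C^{1/2}}$. On $\Sigma$ we have
\[
D_ta=-\p_yQ+\p_yu\cdot\nb P-\sigma\p_yQ_c .
\]
By Proposition \ref{prop:pressure}, the first two terms are bounded in $L^\infty$ and the third is $O_{s-3/2}(h)$. The operator $e^{h^2\Delta}$ maps $H^{s-\tdm}$ to $H^{s-1}\subset L^\infty$ with norm at most $Ch^{-1/2}$. The commutator $[V\cdot\na,e^{h^2\Delta}]$ is bounded on $L^\infty$ by $C\|\na V\|_{L^\infty}$. Therefore
\[
\|D_ta_h\|_{L^\infty}\les1 .
\]
By \eqref{def:Op}, $\cG$ and $\cL$ are sums of products of derivatives and of operators $T_{b(\zeta,\xi)}$. We have $[\cD,\p_i]=-T_{\p_iV}\cdot\na$. Lemma \ref{lemm:comm} and the Leibniz rule thus give
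\begin{equation}\label{commutators}
\begin{gathered}
[\cD,T_{q_j}]=O_{Op^0}(1),\qquad[\cD,T_{q_j\lambda a_h}]=O_{Op^1}(1),\\
[\cD,\cG]=O_{Op^1}(1),\qquad[\cD,\cL]=O_{Op^2}(1).
\end{gathered}
\end{equation}
The operator $Z=2\RE(T_V\cdot\na)$ is $O_{Op^0}(1)$, and $[\cD,A^*]=[\cD,A]^*+[Z,A^*]$. So the adjoints obey \eqref{commutators} too.

\textbf{Step 3. Energy inequality.} Define
\[
\cK_j=\RE\big(T_{q_j\lambda a_h}+\sigma\cQ_j\cG\cL\big),\qquad
E_j=(\cQ_jW,W)_{L^2}+(\cK_j\eta,\eta)_{L^2},\qquad E=\sum_{j\ge0}4^{js}m_j^2E_j .
\]
Every operator below that carries the index $j$ acts only on frequencies $\simeq2^j$ and produces only such frequencies. Let $\Pi_j$ be the projection onto an annulus $|\xi|\simeq2^j$ containing them all, and put
\[
\omega_j=2^{j/2}+h2^{3j/2},\qquad e_j=\|\Pi_jW\|_{L^2}+\omega_j\|\Pi_j\eta\|_{L^2}.
\]
For a self-adjoint operator $A(t)$,
\[
\frac d{dt}(Af,f)_{L^2}=2\RE(Af,\cD f)_{L^2}+\big(([\cD,A]-ZA)f,f\big)_{L^2}.
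\]
By Step 2, the $L^2$ operator norms of $\cQ_j$ and $[\cD,\cQ_j]$ are $\les1$, and those of $\cK_j$ and $[\cD,\cK_j]$ are $\les\omega_j^2$. Inserting \eqref{system}, we find
\[
\Big|\frac{dE_j}{dt}-2\RE\Big(\big[\cK_j-\cQ_j(T_{\lambda a_h}+\sigma\cG\cL)\big]\eta,W\Big)_{L^2}\Big|
\les e_j\big(e_j+\omega_j\|\Pi_jf_1\|_{L^2}+\|\Pi_jf_2\|_{L^2}\big).
\]
Theorem \ref{theo:sc} with $\rho=\mez$ gives $\RE T_{q_j\lambda a_h}-\cQ_jT_{\lambda a_h}=O_{Op^{1/2}}(1)$. Since $\Lambda\les h^{-1}$, Lemma \ref{lemm:sym} gives
\[
\sigma\big(\RE(\cQ_j\cG\cL)-\cQ_j\cG\cL\big)=O_{Op^{3/2}}(h).
\]
Hence the operator in square brackets has norm $\les\omega_j$, and its contribution is $\les e_j^2$. Summing over $j$ and using \eqref{sources}, we obtain
\begin{equation}\label{energy}
|E|+\Big|\frac{dE}{dt}\Big|\le\cF(\cM).
\end{equation}

\textbf{Step 4. Coercivity.} Fix $s'\in(1+\frac d2,s)$. In this step the constants depend only on $\|\zeta\|_{C^{1/2}}$, $\|a\|_{C^{1/2}}$ and $(\inf a)^{-1}$. By Proposition \ref{prop:pressure}(a) with index $s'$ and trivial weight, they are bounded by $\cF(\|U\|_{\cH^{s'}})$.

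The symbols $b_0=\langle\zeta\rangle^{-1/2}$, $b_1=(\gamma a_h)^{1/2}$ and $b_2=(\gamma\ell)^{1/2}$ are elliptic, of orders $k_0=0$, $k_1=\mez$ and $k_2=\tdm$. By Theorem \ref{theo:sc} with $\rho=\mez$ and the first assertion of Lemma \ref{lemm:calc},
\[
E_j\ge\|T_{\chi_jb_0}W\|_{L^2}^2+\|T_{\chi_jb_1}\eta\|_{L^2}^2+h^2\|T_{\chi_jb_2}\eta\|_{L^2}^2-C2^{-j/2}e_j^2 .
\]
The sum $\sum_jT_{\chi_j^2}$ is the identity on high frequencies, and $T_{\chi_j^2}=T_{\chi_j/b_i}T_{\chi_jb_i}+O_{Op^{-1/2}}(1)$. By almost orthogonality,
\[
\|f\|_{s+k_i}^2\le C\sum_j4^{js}m_j^2\|T_{\chi_jb_i}f\|_{L^2}^2+C\|f\|_{s+k_i-\mez}^2 .
\]
We absorb the lower order terms by \eqref{interp} and obtain
\begin{equation}\label{coercive}
\|W\|_s^2+\|\eta\|_{s+\mez}^2+h^2\|\eta\|_{s+\tdm}^2\le\cF(\|U\|_{\cH^{s'}})(1+|E|).
\end{equation}

\textbf{Step 5. Conclusion.} We apply \eqref{E1} to $\phi$, and then \eqref{T2} twice to $v=u$. This gives
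\[
\|(V,B)\|_s\le\cF(\|\eta\|_{s+\mez})\big(\|W\|_s+\|\psi\|_s\big).
\]
The identity $\na\psi=V+B\zeta$ then controls $\|\psi\|_{s+\mez}$. Together with \eqref{coercive}, this yields
\begin{equation}\label{recover}
\cM\le\cF\big(|E|+\|U\|_{\cH^{s'}}+\|\psi\|_s\big).
\end{equation}
Let $\overline\cM(t)=\sup_{[0,t]}\cM$. By \eqref{WW}, \eqref{Euler} and Proposition \ref{prop:pressure}, $\|\p_tU\|_{L^2}\le\cF(\cM)$. Applying \eqref{interp} to $U(t)-U(0)$, we find $\theta\in(0,1)$ such that, for $t\le1$,
\[
\|U(t)\|_{\cH^{s'}}+\|\psi(t)\|_s\le C\cM(0)+t^\theta\cF(\overline\cM(t)).
\]
Combining this with \eqref{energy} and \eqref{recover}, we arrive at
\[
\overline\cM(t)\le\cF_1\big(K_0+t^\theta\cF_1(\overline\cM(t))\big)
\]
for some nondecreasing $\cF_1$ depending only on $(s,d,g)$. Choose $C_0>\max\{K_0,\cF_1(K_0+1)\}$ and then $T_0\le1$ with $T_0^\theta\cF_1(C_0)\le1$. The continuous function $\overline\cM$ cannot reach the value $C_0$ on $[0,T]$.
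\end{proof}

\section{Contraction estimates}\label{sec:contraction}

\begin{prop}\label{prop:contraction}
For $j=1,2$, let $U_j$ be a smooth solution of \eqref{WW} on $[0,T]$, $T\le1$, with surface tension $\sigma_j\in(0,1]$. If $\cN_{\sigma_j}(U_j)\le K_1$ on $[0,T]$, then
\begin{equation}\label{contraction}
\sup_{t\in[0,T]}\mathsf d(U_1(t),U_2(t))\le\cF(K_1)\big(\delta(U_1(0),U_2(0))+\sigma_1^\vartheta+\sigma_2^\vartheta\big).
\end{equation}
\end{prop}
\begin{proof}
We use the trivial weight, and the constants depend on $K_1$. Let $\eta_*=\min\{\eta_1,\eta_2\}$, $\Omega_*=\Omega_1\cap\Omega_2$, $N_*=(-\na\eta_*,1)$ and $w=u_1-u_2$. Set
\[
I=\mez\int_{\Omega_*}|w|^2+\int_{\Omega_1\setminus\Omega_2}P_1+\int_{\Omega_2\setminus\Omega_1}P_2 .
\]
By \eqref{Taylor}, $I$ is comparable to $\mathsf d(U_1,U_2)^2$. The function $\eta_*$ is Lipschitz, and $\na_{t,x}\eta_1=\na_{t,x}\eta_2$ almost everywhere on $\{\eta_1=\eta_2\}$. Hence the transport formulas below hold for almost every $t$. In the integrals over subsets of $\R^d$, all functions are evaluated at $y=\eta_*$.

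\textbf{Step 1. Kinetic part.} By \eqref{Euler},
\[
(\p_t+u_1\cdot\nb)w=-w\cdot\nb u_2-\nb(P_1-P_2)-\sigma_1\nb p_{c,1}+\sigma_2\nb p_{c,2}\quad\text{in }\Omega_* .
\]
The quantity $\p_t\eta_*-u_1\cdot N_*$ vanishes on $\{\eta_1\le\eta_2\}$ and equals $-w\cdot N_*$ on $\{\eta_2<\eta_1\}$. The flux of $\mez|w|^2$ through the boundary is thus bounded by a multiple of
\[
\int_{\R^d}|w|^3\,dx=\int_{\Omega_*}\p_y|w|^3\le3\|\nb w\|_{L^\infty}\int_{\Omega_*}|w|^2 .
\]
We integrate the pressure term by parts, using $\dv_{x,y}w=0$. There is no contribution from infinity, since $w$ and $\nb(P_1-P_2)$ are in $L^2(\Omega_*)$ and the trace of $P_1-P_2$ is in $H^1$. By \eqref{bound:u} and \eqref{bound:Q},
\begin{equation}\label{kinetic}
\frac d{dt}\mez\int_{\Omega_*}|w|^2\le\int_{\{\eta_1<\eta_2\}}P_2\,w\cdot N_*\,dx-\int_{\{\eta_2<\eta_1\}}P_1\,w\cdot N_*\,dx+CI+C(\sigma_1^\vartheta+\sigma_2^\vartheta)I^{1/2}.
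\end{equation}

\textbf{Step 2. Potential part.} The upper boundary of $\Omega_2\setminus\Omega_1$ moves with $u_2$, and its lower boundary moves with $u_1$. Therefore
\[
\frac d{dt}\int_{\Omega_2\setminus\Omega_1}P_2=\int_{\Omega_2\setminus\Omega_1}(Q_2+\sigma_2Q_{c,2})-\int_{\{\eta_1<\eta_2\}}P_2\,w\cdot N_*\,dx .
\]
The last term cancels the first term on the right of \eqref{kinetic}. Since $Q_2$ and $Q_{c,2}$ vanish on $\Sigma_2$, we have
\[
|Q_2|\les\eta_2-y,\qquad|Q_{c,2}(x,y)|\le(\eta_2(x)-y)^{1/2}\|\p_yQ_{c,2}(x,\cdot)\|_{L^2_y}.
\]
By \eqref{bound:Q} and the boundedness of $\eta_1-\eta_2$, the integral over $\Omega_2\setminus\Omega_1$ is $\les I+\sigma_2^\vartheta I^{1/2}$. The integral of $P_1$ is treated in the same way, and it cancels the second term on the right of \eqref{kinetic}. Thus
\[
\frac{dI}{dt}\les I+(\sigma_1^\vartheta+\sigma_2^\vartheta)I^{1/2}.
\]
By Gr\"onwall's lemma, it remains to show that $\mathsf d\les\delta$ at $t=0$.

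\textbf{Step 3. Initial distance.} Let $b$ be the trace of $\phi_1-\phi_2$ on $\{y=\eta_*\}$. Since $u_j$ is bounded and Lipschitz,
\[
\|\phi_j(\cdot,\eta_*)-\psi_j\|_{H^k}\les\|\eta_1-\eta_2\|_{H^k},\qquad k=0,1 .
\]
Hence $\|b\|_{H^{1/2}}\les\delta(U_1,U_2)$ by interpolation. The function $\phi_1-\phi_2$ is harmonic in the Lipschitz domain $\Omega_*$, so Dirichlet's principle gives $\|w\|_{L^2(\Omega_*)}\les\|b\|_{H^{1/2}}$.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}\label{sec:proof}

The condition $(V,B)\in H^s$ is a nonlinear constraint on $(\eta,\psi)\in H^{s+\mez}\times H^{s+\mez}$. We first check that smoothing respects it.

\begin{lemm}\label{lemm:smoothing}
Let $(\eta,\psi)$ be a state with $\cM_0<\infty$, and let $U_\eps$ correspond to $(\eta_\eps,\psi_\eps)=S_\eps(\eta,\psi)$, $0<\eps\le1$. Then $\|(V_\eps,B_\eps)\|_s\le\cF(\cM_0)$.
\end{lemm}
\begin{proof}
The constants depend on $\cM_0$. By \eqref{E1}, $\|u_\eps\|_{X_{s-1}}\les1$. Moreover, by \eqref{P1},
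\[
(u_\eps)_\rT=\na\psi_\eps-(\zeta_\eps-T_{\zeta_\eps})B_\eps=O_{s-1/2}(1).
\]
So \eqref{T2} gives $\|u_\eps\|_{X_{s-1/2}}\les1$. In particular $B_\eps$ is bounded in $C^{1/2}$, and \eqref{P2} yields
\[
(u_\eps)_\rT=\na\psi_\eps-T_{B_\eps}\zeta_\eps+O_s(1).
\]
On the other hand, $\na\psi=V+B\zeta=T_B\zeta+O_s(1)$ by \eqref{P1}, and $[S_\eps,T_B]=O_{Op^{-1}}(1)$. It follows that
\[
(u_\eps)_\rT=T_{B-B_\eps}\zeta_\eps+O_s(1).
\]
By Theorem \ref{theo:known}(c),
\[
\|B-B_\eps\|_{L^\infty}\les\|(1-S_\eps)(\eta,\psi)\|_{H^s}\les\eps^{1/2},
\]
while $\|\zeta_\eps\|_s\les\eps^{-1/2}$. Hence $(u_\eps)_\rT=O_s(1)$, and we conclude by \eqref{T2} with $\mu=s-\mez$.
\end{proof}

We use weights through two elementary facts.
\begin{itemize}
\item[(W1)] Given a relatively compact set in a finite product of Sobolev spaces, there is a weight with $m_j\to\infty$ for which the weighted norms of its elements exceed their unweighted dyadic norms by at most $1$. Indeed, the high frequency tails are uniformly small, so it suffices to double $m_j$ along a sufficiently sparse sequence of indices.
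\item[(W2)] If $m_j\to\infty$, a sequence that is bounded for $\|\cdot\|_\mu$ and Cauchy in $L^2$ is Cauchy in $H^\mu$. The same holds uniformly in a parameter.
\end{itemize}

\begin{proof}[Proof of (i)]
We apply (W1) to $(U(0),h\eta(0))\in\cH^s\times H^{s+\tdm}$. By Lemma \ref{lemm:smoothing}, the smooth data $S_\eps(\eta,\psi)(0)$ satisfy $\cM\le K_0$, with $K_0$ depending only on $(K,s,d)$. Let $T_*=T_0$ and $C_0$ be given by Proposition \ref{prop:apriori}. For fixed $\sigma$, a bound on $\cM$ controls $(\eta,\psi)$ in $H^{s+\tdm}\times H^{s+1}$, because $\na\psi=V+B\zeta$. By Theorem \ref{theo:known}(a), the corresponding smooth solutions $U^\eps$ therefore exist on $[0,T_*]$, and they satisfy $\cM\le C_0$.

The functions $U^\eps$ are uniformly Lipschitz in time with values in $L^2$. By \eqref{bound:u}, the velocities $u^\eps$ are bounded in $W^{1,\infty}\cap H^1$. Along a subsequence, $U^\eps$ and $\na\eta^\eps$ converge locally uniformly in $(t,x)$. Call the limit $U$. At each time, any limit of $\phi^\eps$ is a bounded harmonic function with trace $\psi$, and hence equals $\mathsf E\psi$. So $u^\eps\to u$ locally uniformly, and $(V,B)=u|_\Sigma$. We can now pass to the limit in \eqref{WW} in the sense of distributions.

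The limit satisfies $\cM\le C_0$ at every time and is Lipschitz in time with values in $L^2$. By (W2), $U\in C_t\cH^s$ and $\eta\in C_tH^{s+\tdm}$, and then $\psi\in C_tH^{s+1}$. Uniqueness follows from Theorem \ref{theo:known}(a).
\end{proof}

The solutions just constructed inherit the bound for $u$ in $W^{1,\infty}\cap H^1$. By Fatou's lemma, any two of them also satisfy \eqref{contraction}.

\begin{proof}[Proof of (ii)]
The sequence $(U_n(0),\sqrt{\sigma_n}\eta_n(0))$ converges in $\cH^s\times H^{s+\tdm}$. By (W1), the proof of (i) can be run for all $n$ with a single weight $m_j\to\infty$. Thus every $U_n$ satisfies $\cM\le C_0$ on $[0,T_*]$ for this weight.

By \eqref{contraction}, $\mathsf d_{n,n'}:=\sup_t\mathsf d(U_n,U_{n'})\to0$ as $n,n'\to\infty$. We compare the traces of $u_n$ and $u_{n'}$ with their traces on $\{y=\min(\eta_n,\eta_{n'})\}$. The Lipschitz bound and the inequality $\int_{\R^d}|w|^2dx\le2\|w\|_{L^2(\Omega_*)}\|\p_yw\|_{L^2(\Omega_*)}$ give
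\[
\|(V_n,B_n)-(V_{n'},B_{n'})\|_{L^2}\le C\big(\mathsf d_{n,n'}+\mathsf d_{n,n'}^{1/2}\big).
\]
By (W2), $(\eta_n,V_n,B_n)$ is Cauchy in $C([0,T_*];H^{s+\mez}\times H^s\times H^s)$. The second equation of \eqref{WW} then shows that $\psi_n$ is Cauchy in $C_tL^2$, and hence in $C_tH^{s+\mez}$. Let $U\in C([0,T_*];\cH^s)$ be the limit. By Theorem \ref{theo:known}(c), and since $\sigma_nH(\eta_n)\to0$ in $C_tL^2$, it solves \eqref{WW} with $\sigma=0$. By Theorem \ref{theo:known}(b), it is the solution with datum $U_0$.

For every $j$ we have
\[
\sqrt{\sigma_n}\|\eta_n(t)\|_{H^{s+\tdm}}\le CC_0\big(2^j\sqrt{\sigma_n}+m_j^{-1}\big).
\]
Letting $n\to\infty$ and then $j\to\infty$ completes the proof of \eqref{conv:top}. Finally, we apply \eqref{contraction} to $U_n$ and $U_{n'}$ and let $n'\to\infty$. Fatou's lemma gives \eqref{conv:rate}.
\end{proof}

\begin{proof}[Proof of (iii)]
Choose a weight for $U_0$ by (W1), and let $\eps=\sqrt{\sigma_n}$. By Lemma \ref{lemm:smoothing}, the smoothed data satisfy $\cM_0\le\cF(\|U_0\|_{\cH^s})$. They converge to $U_0$ in $L^2$ by Theorem \ref{theo:known}(c), and hence in $\cH^s$ by (W2). The quantity $\eps\|S_\eps\eta_0\|_{H^{s+\tdm}}$ is at most $C\|\eta_0\|_{H^{s+\mez}}$, and it tends to $0$ by dominated convergence. Lastly,
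\[
\|(1-S_\eps)(\eta_0,\psi_0)\|_{H^k}\le C\eps^{s+\mez-k}\|U_0\|_{\cH^s},\qquad k=0,1,
\]
which gives the bound for $\delta(U_n(0),U_0)$.
\end{proof}

\appendix
\section{Paradifferential calculus}\label{app}

For $\rho\ge0$, let $C^\rho$ be the H\"older space, with the conventions $C^0=L^\infty$ and $C^1=W^{1,\infty}$. For a symbol $b(x,\xi)$ set
\[
M^k_\rho(b)=\sup_{|\kappa|\le n_0}\ \sup_{|\xi|\ge1/2}\langle\xi\rangle^{|\kappa|-k}\|\p_\xi^\kappa b(\cdot,\xi)\|_{C^\rho},
\]
where $n_0$ is a large fixed integer. The operator $T_b$ is defined by
\[
\widehat{T_bf}(\xi)=(2\pi)^{-d}\int\Phi(\xi-\xi',\xi')\,\widehat b(\xi-\xi',\xi')\,\Psi(\xi')\widehat f(\xi')\,d\xi' .
\]
Here $\Psi$ is smooth, vanishes for $|\xi'|\le\mez$ and equals $1$ for $|\xi'|\ge1$. The function $\Phi(\theta,\xi')$ is a smooth homogeneous cutoff to a narrow cone $|\theta|\le\eps_0|\xi'|$. In particular $T_b$ enlarges a dyadic annulus of frequencies only by a fixed factor.

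\begin{theo}[{\cite{Met}; see also the appendix of \cite{dPN}}]\label{theo:sc}
We have $T_b=O_{Op^k}(M_0^k(b))$. For $\rho\in\{\mez,1,\tdm\}$,
\begin{align*}
T_bT_c-T_e&=O_{Op^{k+k'-\rho}}\big(M^k_\rho(b)M_0^{k'}(c)+M^k_0(b)M^{k'}_\rho(c)\big),\\
T_b^*-T_{e'}&=O_{Op^{k-\rho}}\big(M^k_\rho(b)\big).
\end{align*}
Here $(e,e')=(bc,\overline b)$ if $\rho\le1$, and $(e,e')=(bc-i\p_\xi b\cdot\p_xc,\ \overline b-i\p_\xi\cdot\p_x\overline b)$ if $\rho=\tdm$.
\end{theo}

\begin{lemm}\label{lemm:weight}
Let $A$ be linear and bounded from $H^{\mu+\tau}$ to $H^{\mu'+\tau}$ for $\tau=2$ and for some $\tau=-\tau_0<0$. Then $\|Af\|_{\mu'}\le C\|f\|_\mu$, where $C$ is controlled by the two operator norms and is independent of the weight.
\end{lemm}
\begin{proof}
The numbers $2^{i\mu'-j\mu}\|\Delta_iA\Delta_j\|_{L^2\to L^2}$ are $O(4^{j-i})$ for $i\ge j$ and $O(2^{\tau_0(i-j)})$ for $i\le j$. Since $m_i/m_j\le\max\{1,2^{i-j}\}$, Schur's test applies.
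\end{proof}

Let $R(c,f)=cf-T_cf-T_fc$, and let $\mathsf F$ be a smooth function with $\mathsf F(0)=0$. Then
\begin{alignat}{2}
\|(c-T_c)f\|_\mu&\le C\|c\|_{\mu_1}\|f\|_{H^{\mu_2}},&&\mu_1+\mu_2>0,\ \ \mu\le\mu_1,\ \ \mu<\mu_1+\mu_2-\tfrac d2,\label{P1}\\
\|R(c,f)\|_{\mu+\rho}&\le C\|c\|_{C^\rho}\|f\|_\mu,&&\mu,\rho>0,\label{P2}\\
\|\mathsf F(f)\|_\mu&\le\cF(\|f\|_{L^\infty})\|f\|_\mu,\qquad&&\mu>0,\label{P3}
\end{alignat}
and
\begin{equation}\label{P4}
\|\mathsf F(f)-T_{\mathsf F'(f)}f\|_{\mu+\tdm}\le\cF(\|f\|_{L^\infty})\big(1+\|f\|_{C^{3/2}}\big)\|f\|_\mu,\qquad\mu>0 .
\end{equation}
For the trivial weight these are the classical paraproduct, Moser and Bony estimates; see \cite[Chapter 2]{BCD} and \cite[Section 2]{ABZ14}. In \eqref{P1} and \eqref{P2} the left side is linear in the weighted argument, so Lemma \ref{lemm:weight} gives the general case. The same lemma applies to \eqref{P3} and \eqref{P4}. Indeed, their classical proofs write
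\[
\mathsf F(f)=L_ff,\qquad L_f=\sum_j\Big(\int_0^1\mathsf F'\Big(\sum_{i<j}\Delta_if+t\Delta_jf\Big)dt\Big)\Delta_j,
\]
and bound the linear operators $L_f$ and $L_f-T_{\mathsf F'(f)}$ on $H^\mu$ for every $\mu>0$.

If $c$ is constant, then $c-T_c$ is smoothing. Thus \eqref{P1} also applies to smooth functions of $\zeta$, after subtracting their value at $\zeta=0$. From \eqref{P1} and Theorem \ref{theo:sc} we obtain
\begin{equation}\label{product}
\|cf\|_\mu\le C\|c\|_{\mu_1}\|f\|_\mu,\qquad\mu_1>\tfrac d2,\quad-\mu_1<\mu\le\mu_1 .
\end{equation}

The last lemma is a variant, for symbols that need not be homogeneous, of a commutator estimate in \cite[Section 2]{ABZ14}.

\begin{lemm}\label{lemm:comm}
Let $V(t,x)$ and $b(t,x,\xi)$ be smooth, and let $D_t=\p_t+V\cdot\na$ and $\cD=\p_t+T_V\cdot\na$. Then
\[
[\cD,T_b]=O_{Op^k}\big(\|V\|_{W^{1,\infty}}M_0^k(b)+M_0^k(D_tb)\big).
\]
\end{lemm}
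\begin{proof}
The operator $[\cD,T_b\Delta_j]$ acts only on frequencies $\simeq2^j$ and produces only such frequencies. It therefore suffices to bound it in $L^2$, with a factor $2^{jk}$, on functions with these frequencies. On such functions, $(V-T_V)\cdot\na$ is bounded in $L^2$ by $C\|V\|_{W^{1,\infty}}$. So we may replace $\cD$ by $D_t$.

Write
\[
T_b\Delta_jf(x)=\iint\mathsf K(y,x-y,x-y')f(y')\,dy\,dy'.
\]
Here $\mathsf K(y,z,z')$ is the inverse Fourier transform in $(\theta,\xi)$ of $\Phi(\theta,\xi)\Psi(\xi)b(y,\xi)$ times the symbol of $\Delta_j$. It satisfies
\[
|\mathsf K|+2^{-j}|\na_{z,z'}\mathsf K|\le CM_0^k(b)\,2^{j(k+2d)}\big(1+2^j|z|+2^j|z'|\big)^{-2d-2}.
\]
Integrating by parts in $y$ and $y'$, we see that $[D_t,T_b\Delta_j]-T_{D_tb}\Delta_j$ has the same form, with kernel
\[
(V(x)-V(y))\cdot\na_z\mathsf K+(V(x)-V(y'))\cdot\na_{z'}\mathsf K+\big(\dv V(y)+\dv V(y')\big)\mathsf K .
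\]
By Young's inequality, its norm on $L^2$ is at most $C2^{jk}\|\na V\|_{L^\infty}M_0^k(b)$. Theorem \ref{theo:sc} bounds $T_{D_tb}\Delta_j$.
\end{proof}

\end{document}
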